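\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fpb}{\bar{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{The Density of Parameterizations of a Cubic Curve by Radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Couveignes and Kammerer showed that an elliptic curve has infinitely many parameterizations by a cubic radical $\sqrt[3]{f(t)}$. We prove that, over any algebraically closed field of characteristic other than $3$, the radicands $f$ are Zariski dense among the polynomials of any prescribed ramification type with at least four branch points. The only exceptions concern supersingular curves, and we determine them all. For a complex curve with transcendental modular invariant, density holds for some type of $n$-th radical if and only if $n$ divides $24$.
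\end{abstract}

\section{Introduction}

An elliptic curve $C$ has no rational parameterization, but it can be parameterized by rational functions of $t$ and of one cubic radical $\sqrt[3]{f(t)}$. Such a formula is called a \emph{pseudo-parameterization}. It produces points deterministically over any field where cubing is bijective, which is useful in cryptography. Examples were found by Icart \cite{icart}, Farashahi \cite{fara}, and Kammerer, Lercier and Renault \cite{KLR}. Couveignes and Kammerer \cite{CK} related them to rational curves on the K3 surface $\Sigma$ that doubly covers the dual plane and is branched along the dual of the cubic $C$. Using sections of an elliptic fibration, they proved that there are infinitely many inequivalent pseudo-parameterizations. Couveignes and Lercier \cite{CL} then turned to curves of genus two.

These results do not say \emph{which} radicands $f$ can occur. The curve $y^3=f(t)$ has genus $7$ for Icart's formula, genus $4$ for Farashahi's, and genus $2$ in \cite[Section 6.3]{CK} and \cite[Section 3]{CL}. The general theorems that produce infinitely many rational curves on K3 surfaces \cite{BT,CGL} do not prescribe this genus. In the analogous problem for hyperelliptic curves on split abelian surfaces, Gazaki and Love \cite{GL} obtain infinitely many curves in each of infinitely many genera. We shall see that every genus and every ramification type occurs, and that within each type the radicands are dense.

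A \emph{type} of exponent $n\ge2$ is a tuple $\ba=(a_1,\dots,a_r)$ of integers with $0<a_i<n$, $n\mid\sum a_i$ and $\gcd(n,a_1,\dots,a_r)=1$. Let $M=M_{0,r}$ be the space of $r$-tuples $x$ of distinct points on the line, up to homographies. Let $D_x$ be the smooth projective curve
\[y^n=f_x(t)=\prod_i(t-x_i)^{a_i}.\]
Let $J_x$ be its Jacobian and $\sigma$ a generator of its Galois group over $\PP^1$. A \emph{parameterization} of $C$ with radicand $f_x$ is a non-constant map $\pi:D_x\to C$ that is not invariant under any non-trivial power of $\sigma$. The last condition is automatic when $n$ is prime. We call $R(C,\ba)\subset M$ the set of $x$ for which such a map exists.

When $n=3$ the genus of $D_x$ is $r-2$. We say that $\ba$ is \emph{balanced} if it has as many entries $1$ as entries $2$. We say that $\pi$ is \emph{proper} if $(\pi,\pi\sigma,\pi\sigma^2):D_x\to C^3$ is birational onto its image. This excludes formulae obtained by substituting a rational function for $t$ in a simpler one.

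\begin{theorem}\label{th:main}
Let $C$ be an elliptic curve over an algebraically closed field of characteristic $p\ne3$, where $p=0$ is allowed. Let $\ba$ be any type of exponent $3$ with $r\ge4$.
\begin{enumerate}
\item If $C$ is not supersingular, the $x$ such that $f_x$ is the radicand of a proper pseudo-parameterization of $C$ are Zariski dense in $M$.
\item If $C$ is supersingular, then $R(C,\ba)$ is Zariski dense in $M$ if and only if $p\equiv2\bmod 3$ and $\ba$ is not balanced.
\end{enumerate}
\end{theorem}

So a non-supersingular curve has infinitely many inequivalent proper pseudo-parameterizations of each genus $g\ge2$. Genus $1$ is impossible unless $C$ is isogenous to the curve $C_0:y^3=t(t-1)$. The surface $\Sigma$ is the quotient by cyclic permutations of the set of triples in $C^3$ with sum zero \cite[Section 4]{FKK}. After a translation, each proper $\pi$ thus gives a rational curve on $\Sigma$, which determines $x$ up to finitely many choices. A complex K3 surface has only countably many rational curves, so over $\CC$ the dense set in part 1 is countable.

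\begin{theorem}\label{th:arch}
Over $\CC$, the set in part 1 of Theorem~\ref{th:main} is dense for the usual topology. If $C$ and $f_x$ are real and $r\ge7$, then $f_x$ is a limit of radicands of type $\ba$ of proper pseudo-parameterizations defined over $\RR$.
\end{theorem}

We also determine the exponents for which such a density statement can hold.

\begin{theorem}\label{th:exp}
Let $C$ be a complex elliptic curve with transcendental modular invariant and let $n\ge2$. There is a type $\ba$ of exponent $n$, with $r\ge4$, such that $R(C,\ba)$ is Zariski dense if and only if $n$ divides $24$. In particular, $3$ is the only odd exponent with this property.
\end{theorem}

Section~\ref{sec:kummer} collects three elementary lemmas. In Section~\ref{sec:arch} we prove Theorem~\ref{th:arch}, and Theorem~\ref{th:main} in characteristic zero. The method there is the infinitesimal one of Green and of Colombo and Pirola \cite{CP}. General density criteria of this kind over $\CC$ are due to Chai \cite{chai} and to Khelifa and Urbanik \cite{KU}.

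This method is not available in positive characteristic, which is the main case. There we let branch points collide, and we use the fact that all points of an abelian variety over $\Fpb$ are torsion. Bogomolov and Tschinkel \cite{BT} use the same fact, in a different way, to find rational curves on Kummer surfaces. We need the relevant torsion points to be isolated. This is proved in Section~\ref{sec:torsion} by a computation in $K_2$, and the degeneration is carried out in Section~\ref{sec:degen}. Theorem~\ref{th:exp} is proved in Section~\ref{sec:exp}, using results of Rohde \cite{rohde} and of Baldi, Klingler and Ullmo \cite{BKU}.

In all that follows $k$ is an algebraically closed field of characteristic $p\ne3$. Until Section~\ref{sec:exp} the exponent is $3$, so $1+\sigma+\sigma^2=0$ on $J_x$.

\section{Cubic Kummer curves and their quotients}\label{sec:kummer}

\begin{lemma}\label{lem:rigid}
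Let $k\subset F\subset\Omega$ be algebraically closed fields and let $\phi\in\Omega(t)$ be non-constant. Assume that all points of $\phi^{-1}\{0,1,\infty\}$ with ramification index prime to $3$ lie in $\PP^1(F)$. Then $\phi\in F(t)$.
\end{lemma}

\begin{proof}
We can write $\phi(\phi-1)=gh^3$ with $g\in F(t)$ and $h\in\Omega(t)$. Since $C_0$ is not rational, $g$ is not a cube. The curve $D:y^3=g$ is defined over $F$, and $\psi=(\phi,yh)$ maps $D_\Omega$ onto $C_0$. A ramification point $P$ of $D\to\PP^1$ is defined over $F$. So is $\psi(P)$, since it lies above $0$, $1$ or $\infty$. The map $\psi-\psi(P)$ is induced by a homomorphism $\Jac D\to C_0$, and every such homomorphism is defined over $F$.
\end{proof}

By a \emph{quotient} of $D_x$ we mean a separable $\sigma$-equivariant map $\psi:D_x\to\Gamma$ of degree $e\ge2$, onto a smooth curve where $\sigma$ acts non-trivially. By L\"uroth's theorem $\Gamma$ has an equation $y^3=f_0(z)$, and $\psi$ amounts to an identity
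\begin{equation}\label{eq:quot}
f_x=f_0(\phi)\,h^3
\end{equation}
with $\phi$ separable of degree $e$. The genus of $\Gamma$ is at most that of $D_x$. So once $e$ is bounded, the existence of such an identity is a constructible condition on $x$.

We call a map $\pi$ from $D_x$ to an elliptic curve $E$ \emph{non-degenerate} if it is separable and $(\pi,\pi\sigma)$ induces a surjection $J_x\to E^2$.

\begin{lemma}\label{lem:proper}
For $x$ in a dense open subset of $M$, every non-degenerate map from $D_x$ to an elliptic curve is proper.
\end{lemma}

\begin{proof}
If $\pi$ is non-degenerate and not proper, the normalization of the image of $(\pi,\pi\sigma,\pi\sigma^2)$ is a quotient $\Gamma$ of genus at least $2$. The Hurwitz formula bounds its degree. It therefore suffices to show that there is no such quotient when the $x_i$ are algebraically independent over $k$.

Suppose there is one. Then $f_0$ has at least four branch points, and fewer than $r$. The map $\phi$ sends each $x_i$ to one of them, so we may assume $\phi(x_1)=\phi(x_2)$. Move three other branch points of $f_0$ to $0,1,\infty$. By (\ref{eq:quot}) and Lemma~\ref{lem:rigid}, $\phi$ is defined over the algebraic closure of $k(x_3,\dots,x_r)$. The relation $\phi(x_1)=\phi(x_2)$ then contradicts independence.
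\end{proof}

Let $Z\subset M$ be the Zariski closure of the set of $x\in M(k)$ such that $D_x$ has a non-degenerate map to $C$. By Lemma~\ref{lem:proper}, part 1 of Theorem~\ref{th:main} follows from $Z=M$. The next lemma allows us to let the elliptic curve vary.

\begin{lemma}\label{lem:isog}
Assume that $C$ is not supersingular. Let $K\supset k$ be a field and $\xi\in M(K)$. If $J_\xi$ has an elliptic isogeny factor $E$ with $j(E)\notin k$, then $\xi\in Z(K)$.
\end{lemma}

\begin{proof}
We may assume $K$ algebraically closed. There is a non-constant map $\pi:D_\xi\to E$. After factoring out a power of Frobenius, which changes $E$ by an isogeny, it is separable. Since $\sigma$ has no rational eigenvalue on $\Hom(J_\xi,E)$, the maps $\pi$ and $\pi\sigma$ are independent over $\End E=\ZZ$. So $\pi$ is non-degenerate. It spreads out to a family of non-degenerate maps $D_{x(b)}\to E_b$ over an irreducible $k$-variety $B$, on which $j(E_b)$ is not constant.

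Infinitely many elliptic curves have a separable isogeny to $C$. Indeed, divide $C$ by a subgroup of prime order $l\ne p$, where $l$ is inert in $\End C\otimes\QQ$ if this field is quadratic. Distinct primes $l,l'$ give non-isomorphic curves, because $C$ has no endomorphism of degree $ll'$. On any non-empty open subset of $B$, the function $j(E_b)$ omits only finitely many values. Hence the $b$ such that $E_b$ has a separable isogeny to $C$ are dense, and $B$ maps into $Z$.
\end{proof}

We call a \emph{block} a non-empty set of indices $I$ such that $3$ divides $\sum_{i\in I}a_i$. For $r\ge4$ the indices can always be split into two blocks. If both exponents occur, take a pair with exponents $(1,2)$ and its complement. Otherwise $r\ge6$, and we take a triple and its complement.

\section{Complex and real cubics}\label{sec:arch}

We prove Theorem~\ref{th:arch}. Write $C=\CC/(\ZZ+\tau\ZZ)$ and fix $x$ in the open set of Lemma~\ref{lem:proper}. Let $H=H^1(D_x,\QQ)$ and consider the quadratic form $Q(\eta)=\eta\cup\sigma^*\eta$. If $\eta=\eta_1+\eta_2$ is the decomposition of $\eta\in H_\CC$ into eigenvectors for $\sigma$, then $Q(\eta)=\pm\sqrt{-3}\,\eta_1\cup\eta_2$. So $Q$ is non-degenerate. It vanishes on holomorphic forms. These are the sums
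\[\eta_1+\eta_2=g_1(t)\frac{dt}{y}+g_2(t)\frac{y\,dt}{\prod(t-x_i)},\qquad \deg g_i<d_i,\]
where $d_1=\frac13\sum a_i-1$ and $d_2=r-2-d_1$ are both positive. Choose $g_1$ and $g_2$ coprime, of degrees $d_1-1$ and $d_2-1$. Scale them so that $\eta_1$ and $\eta_2$ have the same $L^2$ norm, and set $\eta=\eta_1+\eta_2$.

\paragraph{Moving the curve.}
The pairs $(x',\eta')$, with $x'$ close to $x$ and $\eta'$ a holomorphic form on $D_{x'}$, make up a manifold of dimension $2r-5$. Taking the cohomology class of $\eta'$ defines a map $\Pi$ to the cone $Q=0$ in $H_\CC$. This cone has the same dimension and is smooth at $\eta$. We claim that $\Pi$ is a local isomorphism at $(x,\eta)$.

Take a vector in the kernel of $d\Pi$, and let $\theta\in T_xM$ be its projection. The Kodaira--Spencer class $\theta$ satisfies $\theta\cup\eta=0$ in $H^1(D_x,\cO)$. It therefore kills $\eta_1\eta_2'+\eta_1'\eta_2$ for all holomorphic eigenforms $\eta_1',\eta_2'$. These quadratic differentials are
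\[(g_1g_2'+g_1'g_2)\frac{dt^2}{\prod(t-x_i)},\]
where $g_i'$ is any polynomial of degree less than $d_i$. By our choice of $g_1$ and $g_2$ they span a space of dimension $d_1+d_2-1=r-3$, which is all of $T^*_xM$. So $\theta=0$. As $\Pi$ is linear and injective for fixed $x'$, the claim follows.

\paragraph{Making the periods rational.}
Write $\eta=\alpha+\tau\beta$ with $\alpha,\beta\in H_\RR$. The equality of norms says that $\eta$ and $\bar\eta$ are orthogonal for $Q$. So $\alpha$ and $\beta$ span a totally isotropic plane.

There is also a rational totally isotropic plane. Indeed, a simple loop separating two complementary blocks lifts to three disjoint loops on $D_x$. Their classes span a $\sigma$-stable plane on which the intersection form vanishes. By Witt's theorem, $O(Q)(\RR)$ is transitive on bases of totally isotropic planes. The subgroup $O(Q)(\QQ)$ is dense in it, because both groups are generated by reflections. So $(\alpha,\beta)$ is a limit of rational pairs $(\alpha',\beta')$ spanning totally isotropic planes.

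The class $\eta'=\alpha'+\tau\beta'$ lies on the cone, so it is the class of a holomorphic form on some $D_{x'}$ with $x'$ close to $x$. An integer multiple of $\eta'$ has periods in $\ZZ+\tau\ZZ$ and integrates to a map $D_{x'}\to C$. Both eigencomponents of $\eta'$ are non-zero, so this map is non-degenerate, hence proper.

\paragraph{The real case.}
Assume that $C$ and $f_x$ are real and $r\ge7$. A small real perturbation puts $x$ in the open set of Lemma~\ref{lem:proper}. After a real isogeny we may assume that $\tau$ is purely imaginary and that the real structure of $C$ is the standard one. Complex conjugation $\kappa$ on $D_x$ reverses the orientation and conjugates $\sigma$ to $\sigma^{-1}$, so it preserves $Q$. Its eigenspaces $H^+$ and $H^-$ are orthogonal. They are exchanged by $\sigma-\sigma^2$, which multiplies $Q$ by $3$. Hence both are indefinite, of dimension $r-2\ge5$. By Meyer's theorem they contain non-zero rational isotropic vectors, and these are then dense among the real ones.

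Take $g_1$ and $g_2$ real. Then $\kappa^*\eta=\bar\eta$, so $\alpha\in H^+_\RR$ and $\beta\in H^-_\RR$. We can thus choose $\alpha'\in H^+$ and $\beta'\in H^-$. The map $\Pi$ is locally injective, and it takes complex conjugation of pairs to the involution $\eta'\mapsto\overline{\kappa^*\eta'}$. So $f_{x'}$ and $\eta'$ can be taken real. Integrating from a real point of $D_{x'}$ gives a real map. This proves Theorem~\ref{th:arch}.\hfill$\Box$

\medskip
Theorem~\ref{th:main} follows for any $k$ of characteristic zero. Indeed $C$ is defined over an algebraically closed subfield $k_0$ that embeds in $\CC$. For each degree of $\pi$, the relevant $x$ form a constructible set defined over $k_0$. The Zariski density of the union of these sets does not depend on the algebraically closed extension of $k_0$.

\section{Isolated torsion points}\label{sec:torsion}

We now assume $p>0$. Fix a type with $m\ge2$ entries and mark one more point $x_0$ on the line. The parameter space is $M'=M_{0,m+1}$. If we normalize $x_0=\infty$, $x_1=0$, $x_2=1$, the three points of $D_x$ above $x_0$ are sections over $M'$. Let $P$ be one of them, and let $s$ be the section $P-\sigma P$ of the Jacobian.

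\begin{lemma}\label{lem:torsion}
There is a dense open subset of $M'$ in which the locus $Ns=0$ is finite for every integer $N\ge1$.
\end{lemma}

\begin{proof}
For $m=2$ the space $M'$ is a point, so let $m\ge3$. Call $x$ \emph{composite} if $D_x$ has a quotient $\psi:D_x\to\Gamma$ that is totally ramified at $P$. It is then totally ramified at three points. The Hurwitz formula gives $2g(D_x)-2\ge-2e+3(e-1)$, so $e$ is bounded and the composite points form a constructible set.

This set is not dense. Suppose that $x$ is composite with $x_0,\dots,x_m$ algebraically independent. If $\Gamma$ is rational then $es=0$ identically. This is absurd: $1-\sigma$ is an isogeny of $J_x\ne0$, so $P\mapsto P-\sigma P$ is not constant on $D_x$. If $\Gamma$ is not rational, $f_0$ has at least three branch points, which we move to $0,1,\infty$. By Lemma~\ref{lem:rigid}, $\phi$ is defined over the algebraic closure of $k(x_1,\dots,x_m)$. But $\phi$ is separable and ramified at $x_0$, which contradicts independence.

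It remains to show that the geometric generic point $x$ of any irreducible curve $S\subset\{Ns=0\}$ is composite. Let $K$ be an algebraic closure of $k(S)$ and $L=K(D_x)$. We may assume that $N$ is the exact order of $s(x)$. Let $u\in L$ have divisor $N(P-\sigma P)$. It is not a $p$-th power. Let $v$ and $w$ be its conjugates under $\sigma$. We scale $u$ so that $uvw=1$.

We claim that $u$ and $v$ are algebraically dependent over $k$. We use the following facts \cite[Chapter 7]{GS}. The transfer $K_2(L)\to K_2(K(t))$ is compatible with tame symbols. Its composite with restriction to $L$ is the sum of the conjugates. An element of $K_2(K(t))$ with trivial tame symbols at all finite points comes from $K_2(K)$. Since $u$ and $v$ are units away from $t=\infty$, these facts show that
\[\beta=\{u,v\}+\{v,w\}+\{w,u\}\in K_2(L)\]
comes from $K_2(K)$.

If $u$ and $v$ were independent, the monomial valuation $\nu$ of $k(u,v)$ with $\nu(u)=1$ and $\nu(v)=\sqrt2$ would extend to a real valuation of the algebraic extension $L$. The rule $\{a,b\}\mapsto\nu(a)\wedge\nu(b)$ defines a homomorphism $K_2(L)\to\bigwedge^2_\QQ\RR$, because $\nu(a)$ and $\nu(1-a)$ are equal unless one of them is zero. It kills the image of $K_2(K)$, since $K$ has transcendence degree one over $k$ and so $\nu(K^*)$ has rational rank at most one. Yet it sends $\beta$ to $3\,(1\wedge\sqrt2)\ne0$. This proves the claim.

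So $k(u,v)$ is the function field of a curve $\Gamma$ over $k$, on which $\sigma$ acts non-trivially. We obtain an equivariant map $\psi:D_x\to\Gamma_K$ through which $u$ factors. It is separable because $u$ is not a $p$-th power. It is totally ramified at $P$ because $P$ is the only zero of $u$. If it had degree one, $(D_x,\sigma,P)$ would be defined over $k$, and $x$ would lie in $M'(k)$. So $x$ is composite.
\end{proof}

\section{Letting branch points collide}\label{sec:degen}

We still assume $p>0$. Split the indices into blocks $I_0,\dots,I_h$ with $h\ge1$. Consider the stable curves made of a central line carrying the points of $I_0$, and $h$ lines attached to it carrying the other blocks. They form a stratum
\[\Delta=M_{0,|I_0|+h}\times\prod_{i=1}^hM_{0,|I_i|+1}\]
of the smooth compactification $\bar M=\bar M_{0,r}$. Fix $\delta\in\Delta(\Fpb)$, and let $\cO$ be the completed local ring of $\bar M_k$ at $\delta$. It is regular of dimension $r-3$, and $\Delta$ is cut out by $h$ regular parameters $\epsilon_1,\dots,\epsilon_h$.

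On the universal curve over $\cO$, the divisor $\sum a_ix_i$ has degree divisible by $3$ on each component of the closed fiber. Its line bundle is thus a cube, and $D_x$ extends to a semistable cyclic cover, \'etale above the nodes. Over $\Delta$ this cover is the union of the Kummer curves $D_0,\dots,D_h$ of the blocks. For $i\ge1$, the orbit of a point $P_i\in D_0$ is glued to the orbit of a point $P_i'\in D_i$.

We recall what we need about degenerating Jacobians \cite[Chapters II and III]{FC}.
\begin{enumerate}
\item[(a)] The relative $\mathrm{Pic}^0$ has the same formal completion as its \emph{Raynaud extension} $1\to T\to G\to A\to0$. Here $A$ is a principally polarized abelian scheme over $\cO$. The character group $X$ of the torus $T$ is the first homology of the dual graph. The extension is classified by a homomorphism $c:X\to A(\cO)$. All this is compatible with $\sigma$ and with local base change.
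\item[(b)] Over $\Delta$, the group $G$ is the generalized Jacobian of the nodal curve. In our case $A=\prod\Jac D_i$ there, of dimension $r-2-2h$. The group $X$ is free over $\ZZ[\sigma]/(1+\sigma+\sigma^2)$ on cycles $\gamma_1,\dots,\gamma_h$. Up to sign, $c(\gamma_i)$ has components $P_i-\sigma P_i$ in $\Jac D_0$ and $\sigma P_i'-P_i'$ in $\Jac D_i$, the others being zero.
\item[(c)] Call \emph{arc} a local $k$-homomorphism $\cO\to k[[z]]$ that kills no $\epsilon_i$. It defines a point $\xi\in M(K)$, where $K=k((z))$. As a rigid analytic group $J_\xi=G_K/\iota(X)$, where $\iota:X\to G(K)$ is a discrete embedding that lifts $c$. On the kernel of $c$, the pairing $\langle\gamma,\gamma'\rangle=\gamma'(\iota\gamma)\in K^*$ is symmetric and $\sigma$-invariant, and $|\langle\gamma,\gamma\rangle|\ne1$ for $\gamma\ne0$.
\end{enumerate}

\subsection{Ordinary cubics}

We prove that $Z=M$ when $C$ is not supersingular. Take two blocks. Then $h=1$, the stratum $\Delta$ is a divisor, and $T$ has dimension two. Choose $\delta$ in the product of the two open sets provided by Lemma~\ref{lem:torsion}. As $\delta$ is defined over $\Fpb$, the value of $c(\gamma_1)$ at $\delta$ is killed by some $N\ge1$.

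The condition $Nc(\gamma_1)=0$ is given by $r-4$ equations in $\cO$, so it defines a locus of dimension at least one. By (b) and Lemma~\ref{lem:torsion}, this locus meets $\Delta$ in dimension zero. It therefore contains an arc. Along this arc $Nc=0$, so $\iota(NX)\subset T(K)$. For $\gamma=N\gamma_1$, invariance and symmetry give
\[\langle\gamma,\sigma\gamma\rangle=\langle\sigma^2\gamma,\gamma\rangle=\langle\gamma,\sigma^2\gamma\rangle .\]
Thus $\iota\gamma$ is killed by the non-trivial character $\sigma\gamma-\sigma^2\gamma$. Some power $q$ of $\iota\gamma$ then lies in a one-dimensional subtorus $\mathbb G_m\subset T$, and $|q|\ne1$ by (c). We obtain a non-zero homomorphism from the Tate curve $\mathbb G_m/q^\ZZ$ to $J_\xi$, which is algebraic by rigid GAGA. The modular invariant of a Tate curve is not in $k$. So $\xi\in Z(K)$ by Lemma~\ref{lem:isog}, and $\delta$ belongs to the closure $\bar Z$ of $Z$ in $\bar M$.

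These points $\delta$ are dense in $\Delta$. So some irreducible component of $\bar Z$ contains the divisor $\Delta$. That component also meets $M$, hence it is $\bar M$. This proves part 1 of Theorem~\ref{th:main}.

\subsection{Supersingular cubics}

Let $C$ be supersingular. Replacing each $a_i$ by $3-a_i$ does not change $D_x$. So we may split the indices into blocks with exponents $(1,2)$ or $(1,1,1)$. Each $D_i$ is rational or isomorphic to $C_0$, and $C_0$ occurs exactly when $\ba$ is not balanced. Recall that $C_0$ is ordinary for $p\equiv1\bmod3$ and supersingular for $p\equiv2\bmod3$.

If $\ba$ is balanced or $p\equiv1\bmod3$, the closed fiber of $A$ is zero or ordinary. The Hasse invariant of $\mathrm{Pic}^0$ is then a unit in $\cO$. So $J_x$ is ordinary on a dense open subset of $M$, and this subset misses $R(C,\ba)$.

Now assume that $p\equiv2\bmod3$ and that $\ba$ is not balanced. Then $C$ is isogenous to $C_0$, and we can arrange that $D_0=C_0$. The closed fiber $A_\delta$ is a power of $C_0$, and $\sigma$ acts on its tangent space by a primitive cube root of unity. It follows that $\sigma$ acts by a non-trivial scalar on the space $H^1(A_\delta,T_{A_\delta})$ of first order deformations. So $(A_\delta,\sigma)$ has only trivial deformations, and $A$ is constant over $\cO$.

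Let $c_i\in C_0(\cO)$ be the component of $c(\gamma_i)$ on the factor $\Jac D_0$. Let $z_i\in\cO$ be the pull-back by $c_i$ of a local parameter at $c_i(\delta)$. On $\Delta$ we have $c_i=\pm(1-\sigma)P_i$. The points $P_i$ move independently on $C_0$, away from the ramification points, and $1-\sigma$ is \'etale. Hence $z_1,\dots,z_h,\epsilon_1,\dots,\epsilon_h$ are part of a regular system of parameters.

On the locus $W$ defined by $z_1=\dots=z_h=0$, the $c_i$ are constant points of $C_0(\Fpb)$, so they are torsion. Over $W$, a non-zero multiple of the inclusion $\Jac D_0\subset A$ therefore lifts to $G$. By (c), for every arc in $W$ there is a non-zero homomorphism $C_0\to J_\xi$. Spreading it out, we see that $\xi$ lies in the Zariski closure of $R(C,\ba)$. Arcs are dense in $W$, so every function that is regular near $\delta$ and vanishes on $R(C,\ba)$ vanishes on $W$.

If $R(C,\ba)$ were not dense, there would be such a function $F\ne0$ on an affine open subset of $\bar M$ meeting $\Delta$. Let $\mu$ be its order of vanishing along $\Delta$. For $\delta$ in a dense open subset of $\Delta$, the initial form of $F$ at $\delta$ is a non-zero form of degree $\mu$ in $\epsilon_1,\dots,\epsilon_h$ alone. Then $F$ does not vanish on $W$, a contradiction. This completes the proof of Theorem~\ref{th:main}.\hfill$\Box$

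\section{Other exponents}\label{sec:exp}

We now prove Theorem~\ref{th:exp}, so $k=\CC$ and $n$ is arbitrary. Let $J_x^{\new}\subset J_x$ be the abelian subvariety on whose cohomology $\sigma$ acts by primitive $n$-th roots of unity. Set $H=H^1(J_x^{\new},\QQ)$. Then $H_\CC$ is the sum of eigenspaces $H_u$ of dimension $r-2$, indexed by $u\in(\ZZ/n)^*$.

\subsection{Divisors of $24$}

The case $n=3$ is Theorem~\ref{th:main}. For $n\in\{2,4,8\}$, take the type $(1,3,5,7)$ reduced modulo $n$, and let $x$ be generic. Label the four branch points by $(\ZZ/8)^*$. Multiplication by $u$ permutes them through the Klein group, so it is induced by a homography. This homography lifts to an automorphism $\rho_u$ of $D_x$ that conjugates $\sigma$ to $\sigma^u$. Let $u$ range over a subgroup mapping isomorphically onto $(\ZZ/n)^*$. Then $\sigma$ and the $\rho_u$ generate a crossed product in $\End(J_x^{\new})\otimes\QQ$. It is a central simple $\QQ$-algebra of degree $\varphi(n)=\dim J_x^{\new}$.

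When the points labelled $1$ and $7$ collide, $D_x$ degenerates to two rational curves. So $J_x^{\new}$ has toric reduction, and our algebra acts on the rational character space of a torus of dimension $\varphi(n)$. It is thus a matrix algebra. Hence $J_x^{\new}$ is isogenous to $E^{\varphi(n)}$, where $E$ has potentially multiplicative reduction and so $j(E)$ is not constant. As in Lemma~\ref{lem:isog}, infinitely many $J_x^{\new}$ map onto $C$. So $R(C,\ba)$ is dense in the curve $M$.

For $n=3n'$ with $n'\in\{2,4,8\}$, take parameterizations $\pi_1$ by $\sqrt[3]{f_1}$ and $\pi_2$ by $\sqrt[n']{f_2}$, with disjoint branch points. Then $\pi_1+\pi_2$ is a parameterization by the $n$-th root of $f_1^{n'}f_2^3$, since a power of $\sigma$ of order $2$ or $3$ fixes exactly one of the two summands. These radicands are dense in their type.

\subsection{The remaining exponents}

Let $\pi:D_x\to C$ be a parameterization of exponent $n\nmid24$. The Jacobian $J_x$ is isogenous to the product of the new parts of the curves $y^m=f_x$, for $m\mid n$. Let $n'$ be the least common multiple of those $m$ for which $\pi$ is non-zero on the corresponding part. Then $\sigma^{n'}$ changes $\pi$ only by a constant. If $n'\ne n$, some power of $\sigma^{n'}$ has prime order. It has a fixed point, since $\gcd(n,a_1,\dots,a_r)=1$. So it fixes $\pi$, which is excluded. Hence $n'=n$, and one of these $m$ does not divide $24$.

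We replace $n$ by $m$ and forget the branch points with $m\mid a_i$. At least four points remain, since otherwise the curve would be defined over $\bar\QQ$ and $j(C)$ would be algebraic. There are finitely many possible $m$, so Theorem~\ref{th:exp} follows from the next lemma.

\begin{lemma}
If $n\nmid24$, $r\ge4$ and $j(C)$ is transcendental, the set of $x$ with $\Hom(J_x^{\new},C)\ne0$ is not Zariski dense in $M$.
\end{lemma}

We use three known results on the variation of Hodge structure $H$ over $M$.
\begin{enumerate}
\item[(d)] There is a primitive $n$-th root of unity $\zeta$ with the following property. Up to a scalar, a turn of $x_i$ around $x_j$ acts on $H_u$ with eigenvalues $1,\dots,1,\zeta^{u(a_i+a_j)}$. See \cite{DM}.
\item[(e)] If $n>2$ and both Hodge numbers $d_u,d_{-u}$ of $H_u$ are positive, the connected algebraic monodromy group acts on $H_u$ as $SU(d_u,d_{-u})$. See \cite[Theorem 5.1.1]{rohde}.
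\item[(f)] Let $\Phi$ be the period map and $\cD$ the generic Mumford--Tate domain. A special subvariety $Y\subset M$ with generic domain $\cD_Y$ is \emph{atypical} if $\dim\Phi(M)-\dim\Phi(Y)<\dim\cD-\dim\cD_Y$. If the adjoint generic Mumford--Tate group is $\QQ$-simple, the union of the atypical $Y$ with $\dim\Phi(Y)>0$ is not Zariski dense. See \cite[Theorem 3.1]{BKU}.
\end{enumerate}

\begin{proof}
Let $x$ be in the set, and let $B\subset M$ be the smallest subvariety defined over $\bar\QQ$ that contains it. The number $j(C)$ is algebraic over $\bar\QQ(x)$. So $\dim B\ge1$, and over a finite cover of an open subset of $B$ the family $J^{\new}$ has an elliptic factor $E$ with non-constant modular invariant. Since $\End E=\ZZ$, this factor generates a subvariation $V=H^1(E,\QQ)\otimes\QQ(\zeta)$ of $H$. Each eigenspace $V_u$ has Hodge numbers $(1,1)$.

Suppose $r=4$. Then $B=M$ and $V=H$. A monodromy transformation normalizes the generic endomorphism algebra $1\otimes\End_\QQ\QQ(\zeta)$ and commutes with $\sigma$. By the Skolem--Noether theorem it has the form $g\otimes\lambda$, with $g\in GL_2(\QQ)$ and $\lambda\in\QQ(\zeta)^*$. By (d), $\zeta^{a_i+a_j}$ is then the ratio of the eigenvalues of a rational matrix, so its order divides $12$. Since
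\begin{equation}\label{eq:sum}
2a_i=(a_i+a_j)+(a_i+a_l)-(a_j+a_l),
\end{equation}
we get $n\mid24$, a contradiction. So the set is empty when $r=4$.

Suppose $r\ge5$. Let $\mathbf G$ be the connected algebraic monodromy group over $M$. It is a semisimple $\QQ$-group, normal in the generic Mumford--Tate group \cite{andre}. By (e), each $H_u$ is the standard representation, or its dual, of one simple factor $\mathfrak{sl}_{r-2}$ of its complex Lie algebra. Every factor arises in this way. The Galois group permutes the $H_u$ transitively, so $\mathbf G^{\mathrm{ad}}$ is $\QQ$-simple. By Schur's lemma, the centralizer of $\mathbf G$ in the Mumford--Tate group acts by a scalar on each $H_u$. So the two groups have the same adjoint group, and (f) applies. Moreover $\cD$ is the product of the symmetric domains of the groups $SU(d_u,d_{-u})$, with one $u$ for each simple factor.

Assume that $H_1$ and $H_u$ belong to the same factor. Then $H_u$ is isomorphic to $H_\varepsilon$ as a representation of $\mathbf G$, for some $\varepsilon=\pm1$. The full monodromy group normalizes $\mathbf G$, so by Schur's lemma its two projective representations are isomorphic too. As $r-2\ge3$, fact (d) gives $n\mid(u-\varepsilon)(a_i+a_j)$ for all $i\ne j$. By (\ref{eq:sum}), $n$ divides $2(u-\varepsilon)$, and hence $u^2\equiv1\bmod n$. Since $n\nmid24$, there is a unit $u$ with $u^2\not\equiv1$. So $\cD$ has at least two factors.

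Let $Y\supset B$ be a special subvariety with the same generic Mumford--Tate group as $B$. For every Hodge structure in $\cD_Y$, the space $H_u^{1,0}$ splits along $V_u\oplus V_u^\perp$. In each factor of $\cD$ this condition has codimension
\[d_ud_{-u}-1-(d_u-1)(d_{-u}-1)=r-4.\]
Also $\dim\Phi(Y)\ge1$, because $E$ varies. Therefore
\[\dim\Phi(M)-\dim\Phi(Y)\le r-4<2(r-4)\le\dim\cD-\dim\cD_Y .\]
So $Y$ is atypical, and we conclude by (f).
\end{proof}

Theorem~\ref{th:exp} concerns density. We do not know whether a curve with transcendental modular invariant can have even one parameterization of exponent $n\nmid24$. Nor does Theorem~\ref{th:main} control fields of definition. Over a finite field there are only finitely many radicands of a given type, so extensions of the base field cannot be avoided there.

\end{document}
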